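# Near-optimal capacity for pattern recognition by two-dimensional self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of $N$ molecular species can classify a concentration pattern by nucleating one of several stored structures. On the square lattice, chimeras limit the number of randomly arranged structures to about $\sqrt N$. We prove that suitably arranged structures, with the same nearest-neighbor storage rule, reach a capacity of $N^{1-o(1)}$. Each is assembled without a wrong tile from a corrupted pattern, with high probability, at logarithmic binding energy and in polynomial time. A constant factor more species lets the structures display arbitrary pictures and respond to arbitrary sparse prototypes. The mixture then holds $N^{2-o(1)}$ bits, and this exponent is optimal. We obtain the outcome probabilities from the stochastic dynamics, counting all chimeric pathways. We also show that the proposed trade-off between nucleation time and error is not a general limit: at fixed overlaps, the error can fall as any power of the time.

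---

Nucleation is sensitive to which abundant molecules can sit next to each other. Zhong, Schwab and Murugan [1] proposed using this sensitivity to classify concentration patterns, and Evans et al. [2] realized the proposal with 917 DNA tiles and three structures. How the power of such a classifier grows with the number of species is among the questions raised in [2].

Two limits are described in [1]. The first is on capacity. When $m$ random structures of $M$ tiles share $N$ species, chimeras take over at

$$m\sim N^{3/2}/M \tag{1}$$

on the square lattice [3]. For $M=N$ this is $\sqrt N$, and the linear capacity of a Hopfield network [4] is approached only in infinite dimension. The second limit is on accuracy. If a pattern has overlap $\chi_{\rm r}$ with the right structure and $\chi_{\rm w}$ with a wrong one, classical nucleation theory relates the error $\eta$ to the nucleation time $T$ by

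$$\eta\ \ge\ T^{-(\chi_{\rm r}-\chi_{\rm w})/\chi_{\rm w}} . \tag{2}$$

Later work has examined sparse use of components [5], kinetic encoding with extra bonds [6], and numerical design of particular tile sets [7]. We know of no earlier construction that improves the exponent in Eq. (1) on the square lattice.

Here we show that both limits can be passed by choosing where the species go. We replace Eq. (1) by $N^{2-o(1)}/M$ (Theorem 1) and prove that recognition works at this load (Theorem 2). A different placement of the input species makes the exponent in Eq. (2) arbitrarily large (Theorem 3).

The construction adapts Behrend's progression-free sets [8], in the way that Ruzsa and Szemerédi [9] and Alon [10] used them to build dense graphs with few short cycles. The dynamical analysis builds on the theory of critical droplets in the Ising model [11, 12].

## I. Pattern recognition with rigid memories

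Molecules are square tiles of fixed orientation. Energies are in units of $k_BT$, and $C$ denotes a sufficiently large absolute constant.

• **A memory** is an $L\times L$ array of $M=L^2\le N$ distinct species. A **window** is an $\ell\times\ell$ block of a memory, with area $q=\ell^2$.

• **A bond** of energy $-E$ forms between two adjacent tiles exactly when their species occur in the same relative position in some memory. This is the storage rule of [1, 3].

• **A concentration pattern** sets the chemical potentials $\mu_i=2E-\varepsilon-\theta_i$. Here $\varepsilon>0$ is the background supersaturation and $\theta_i=\log(c_i/c_{\rm low})\in[0,\theta]$. In a binary pattern each species is low ($\theta_i=0$) or high ($\theta_i=\theta$).

• **The overlap** $\chi_\alpha$ of a binary pattern with memory $\alpha$ is the largest fraction of high species in a window of $\alpha$.

• **A cluster** is any finite arrangement of tiles connected by bonds, taken up to translation. It is a **fragment** of $\alpha$ if it occurs in $\alpha$. A cluster with $b$ bonds has free energy $F=\sum\mu_i-Eb$, summed over its tiles.

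We follow one cluster at fixed concentrations, starting from the empty cluster $\emptyset$. Every addition or removal of a tile that yields a cluster occurs at rate $e^{-\Delta F/2}$. These are the rates of [1]. Our conventions differ in that the first tile is not pinned and tiles must be held by bonds.

### Storing memories without chimeric blocks

Call a family of memories **rigid** if

1. each bond occurs in only one memory, and
2. each $2\times2$ arrangement with four bonds occurs in a memory.

In a rigid family, a fully bonded $2\times2$ block that contains one bond of $\alpha$ is a block of $\alpha$. Call a family **separated** if windows of different memories never share more than one species.

**Theorem 1.** *Let $\ell$ be even, let $L$ be a multiple of $\ell$, and let $M=L^2\le N$. There is a rigid, separated family of*

$$m\ \ge\ \frac{N^2}{M}\exp\!\big(-C\sqrt{\log N\,\log \ell}\,\big) \tag{3}$$

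*memories.*

The proof is in Section II. For $M=N$, every memory is a permutation of all the species, as in [1].

### The decision made by nucleation

Rigidity alone does not guarantee recall. An exposed tile can still bind nearly $N$ wrong partners, and the mixture can form a vast number of chimeric clusters. The next theorem accounts for all of them.

A **gate** of $\alpha$ is a triple $(Q,x,y)$. Here $Q$ is a block of $\alpha$ with sides $\ell$ and $\ell-1$, and $x,y$ are adjacent tiles of $\alpha$ that border the same long side of $Q$. Define the score

$$W_\alpha=\sum_{\text{gates of }\alpha}\exp\Big(\sum_{i\in Q}\theta_i+\theta_x+\tfrac12\theta_y\Big). \tag{4}$$

Let $\pi_\alpha$ be the probability that the cluster becomes exactly memory $\alpha$ by time $e^{q\varepsilon}$, before it has equaled any other memory.

**Theorem 2.** *Take any rigid family, any $4\le\ell\le L$, and $E=(\ell-\frac12)\varepsilon$. For every concentration pattern,*

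$$\sum_\alpha\left|\pi_\alpha-\frac{W_\alpha}{\sum_\beta W_\beta}\right|\ \le\ \delta\equiv\exp\!\Big[Cq(\log N+\theta)-\frac\varepsilon2\Big]. \tag{5}$$

The proof is in Appendix B. The bound does not depend on the number of memories.

### Response to corrupted patterns

Each gate lies in a window and gives full weight to $q-\ell+1$ of its tiles. Each window contains $8(\ell-1)$ gates. For a binary pattern, therefore,

$$e^{\theta(q\chi_\alpha-\ell+1)}\le W_\alpha\le 8\ell M\,e^{\theta q\chi_\alpha}.$$

If $\chi_\alpha$ exceeds every other overlap by at least $\Delta\chi$, Theorem 2 gives

$$1-\pi_\alpha\ \le\ 8\ell mM\,e^{-\theta(q\Delta\chi-\ell+1)}+\delta . \tag{6}$$

Since memories share no bonds, $mM\le2N^2$. With $\theta=5\log N$, the first term is thus at most $N^{-3/2}$ whenever $q\Delta\chi\ge\ell$.

Now let the family be separated. Raise the species of one window of $\alpha$, and let an adversary flip any $d$ of the $N$ concentrations. Then $q\Delta\chi\ge q-1-d$. Taking $\varepsilon$ to be a large multiple of $q\log N$ gives our main conclusion.

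**Corollary.** *Fix an even $\ell\ge4$, and let $N=L^2$ with $L$ a multiple of $\ell$. One can store $N^{1-o(1)}$ permutations of the $N$ species, with $E=O(\log N)$, so that the following holds. Any window of any memory, with up to $q-\ell-1$ concentrations flipped, evokes that entire memory without a wrong tile, in time $N^{O(1)}$ and with probability at least $1-1/N$.*

The tolerance is nearly the best possible. Two window patterns differ in at most $2q$ places, so no classifier can always correct $q$ flips.

### Capacity: arbitrary pictures

A designed family is useful as a memory only if it can carry arbitrary content. Suppose we **split** species into variants, and let each memory use any one variant of each of its species.

Splitting preserves separation and the uniqueness of bonds. It also preserves rigidity. Indeed, forgetting the variants turns a fully bonded block into a block of some $\alpha$. Each of its four bonds can then come only from the new version of $\alpha$.

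Split every species into a black and a white variant. The memories of Theorem 1 can now display any $m$ binary pictures of $M$ pixels, using $2N$ species. The cue for $\alpha$ raises both variants throughout one window, so it does not depend on the pictures. The mixture stores

$$mM=N^{2-o(1)}\ \text{bits},$$

compared with $O(N^{3/2}\log N)$ bits for random memories at the load (1).

The exponent 2 cannot be improved. Fix $N$ species, their colors, the energy $E$ and the $m$ cues. There are only $2^{2N^2}$ tables of horizontal and vertical bonds. If every list of $m$ pictures can be programmed for recall with probability above $1/2$, different lists need different tables. Hence $mM\le2N^2$.

### Inverse design: arbitrary prototypes

The cues can also be prescribed. Let $S_1,\dots,S_m$ be any sets of new **input** species, possibly overlapping, each of size at most $(\ell/2-1)^2$. Only the inputs vary in concentration. Following [2], we connect inputs through **private** species, which occur in a single memory.

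Split species so that each memory has one window of private tiles. Number its rows and columns $0,\dots,\ell-1$. In memory $\alpha$, substitute the members of $S_\alpha$ at sites whose coordinates both lie in $\{1,3,\dots,\ell-3\}$. Each input is then surrounded by eight private tiles.

The family remains rigid. Every new bond has a private end, so it occurs in one memory. In a fully bonded block containing an input, a neighbor of that input is private to some $\alpha$. A private tile has at most one partner per side, so the next tile around the block is the input's diagonal neighbor in $\alpha$. That tile is also private, and it forces the fourth tile.

All of $S_\alpha$ lies in the block $Q$ of one gate. Writing $\Theta_\alpha=\sum_{i\in S_\alpha}\theta_i$, we obtain

$$e^{\Theta_\alpha}\le W_\alpha\le8\ell M e^{\Theta_\alpha}.$$

With the parameters of the Corollary, the mixture selects the prototype containing the most high species, even when the margin is a single species. For prototypes of equal size, this is nearest-neighbor classification in Hamming distance. The construction adds at most $mq$ species, so a constant factor more species suffices for $N^{1-o(1)}$ arbitrary prototype–picture pairs.

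### Trade-off: error can fall as any power of time

Equation (2) assumes that a nucleus sees the same fraction of high species at every size. The pattern then contributes a free energy proportional to area. If the inputs lie along a diagonal band, their contribution is instead proportional to perimeter. It can cancel the line tension of the right memory while leaving a positive line tension for all others.

Let $k$ be a multiple of $r$, and put $K=2k^2$. Take disjoint prototypes of $s=kr$ inputs each. In memory $\alpha$, place $S_\alpha$ in the $k/r$ diagonal $r\times r$ blocks of a $k\times k$ square. We call these blocks the **band**. Require all sites within distance $K$ of this square to lie in the memory and hold private species. The rest of each memory is arbitrary.

Consider a binary pattern in which only inputs are high. Suppose that each row and column of the band of $\alpha$ has at least $\chi_{\rm r}r$ high species. Suppose that each row and column of every other band has at most $\chi_{\rm w}r$. Set

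$$\gamma=1-\frac{\chi_{\rm w}}{\chi_{\rm r}}>0,\qquad \varepsilon=\frac Ek,\qquad \theta=\frac{2E}{\chi_{\rm r}r}.$$

Then $K$ is twice the classical critical size at the background concentration.

**Theorem 3.** *Assume $\chi_{\rm r}r\ge2$, $\gamma^2k\ge14r$ and $E\ge Ck^2\log N$. There is a stopping time of mean at most $T=e^{7rE}$ at which, except with probability $\eta$, the cluster has just reached $K$ tiles for the first time and is a fragment of $\alpha$. The error satisfies*

$$\eta\le T^{-\kappa},\qquad \kappa=\frac{\gamma^2 s}{14\,r^2}. \tag{7}$$

The proof is in Appendix C. When the row fractions are exactly $\chi_{\rm r}$ and $\chi_{\rm w}$, these are also the overlaps measured with $r\times r$ windows. For the values $0.9$ and $0.69$ studied in [1], Eq. (2) allows an exponent of about $0.30$. In Eq. (7), the exponent grows without bound with the prototype size.

The evenness assumption holds for most placements. Fix a pattern whose high fraction is at least $\chi_{\rm r}+\xi$ in $S_\alpha$ and at most $\chi_{\rm w}-\xi$ in the other prototypes. If each band is filled in random order, Hoeffding's inequality for sampling without replacement [13] bounds the probability of a violation by $2km\,e^{-2r\xi^2}$. A band width $r=O(\xi^{-2}\log ms)$ is therefore enough.

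## II. Relationship between rigid memories and progression-free sets

### A. Construction: shifting sublattices

We now prove Theorem 1. The idea is to make each bond reveal a label of its memory, and to make closure of a $2\times2$ block force four labels to agree.

**Labels.** Put $\nu=\lfloor N/q\rfloor$ and $X=\nu/(4q)$. We need a large set $\mathcal A$ of integers in $[0,X)$ for which

$$\lambda_1a_1+\lambda_2a_2+\lambda_3a_3=(\lambda_1+\lambda_2+\lambda_3)\,a_4 \tag{8}$$

forces $a_1=a_2=a_3=a_4$, whenever the $\lambda_i$ are positive integers with sum below $4q$.

Behrend's argument [8] supplies one. Let

$$d=\Big\lceil\sqrt{\log N/\log q}\,\Big\rceil,\qquad D=\big\lfloor X^{1/d}/(4q)\big\rfloor .$$

Consider the integers with $d$ digits in base $4qD$, all digits less than $D$. Keep those whose sum of squared digits takes its most common value.

There are no carries in Eq. (8). Thus the digit vector of $a_4$ is a convex combination, with positive weights, of the other three. All four vectors lie on a sphere, so they coincide. Moreover,

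$$|\mathcal A|\ge\frac{D^d}{dD^2}\ge\frac{X}{(8q)^d\,d\,N^{2/d}}\ge Ne^{-C\sqrt{\log N\log\ell}}.$$

If $D=0$, then $X<(4q)^d$, and $\mathcal A=\{0\}$ already meets the final bound.

**Memories.** Use species $(u,t)$ with $u\in\{0,\dots,\ell-1\}^2$ and $t\in\mathbb Z_\nu$. For a site $x=(x_1,x_2)$, define

$$u(x)=x\bmod\ell,\qquad z(x)=\lfloor x_1/\ell\rfloor+\frac L\ell\lfloor x_2/\ell\rfloor .$$

Let $g(u)=1,2,3,4$ when the parities of $u$ are $(0,0),(1,0),(1,1),(0,1)$, respectively. Put

$$\omega(u)=q\,g(u)+u_1+\ell u_2 .$$

These weights are distinct and differ by less than $4q$. For $a\in\mathcal A$ and $0\le j<\lfloor N/M\rfloor$, memory $(a,j)$ holds at site $x\in\{0,\dots,L-1\}^2$ the species

$$\Big(u(x),\ \ z(x)+jM/q+a\,\omega(u(x))\ \bmod\nu\Big). \tag{9}$$

The integer $z(x)+jM/q$ lies in $[0,\nu)$, and together with $u(x)$ it determines $x$ and $j$. Hence no species occurs twice among the memories with a given label $a$.

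**Rigidity.** A bond from $(u,t)$ at $x$ to $(u',t')$ at a neighboring site $x'$ satisfies

$$t'-t\equiv z(x')-z(x)+a\,[\omega(u')-\omega(u)]\pmod\nu. \tag{10}$$

The difference $z(x')-z(x)$ depends only on $u$ and the direction of the bond. Since $a|\omega(u')-\omega(u)|<\nu$, the bond determines $a$, and hence its memory.

Now take any fully bonded $2\times2$ block. Its four values of $u$ are those of a unit square in $\mathbb Z^2$. Because $\ell$ is even, we can go around it in the order $g=1,2,3,4$. The weight $\omega$ rises on three steps and falls on the fourth.

Sum Eq. (10) around the block. The terms in $t$ and $z$ cancel, leaving Eq. (8) modulo $\nu$ for the four bond labels. Both sides lie in $[0,\nu)$, so the equation holds in the integers and the labels agree. Since no species repeats within a label, the block belongs to one memory.

**Separation.** Suppose two species share a window in each of two different memories. The labels $a,a'$ of those memories must differ. The two species have different values $u,u'$, and Eq. (10) holds for their sites in each memory.

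Within a window, a difference of $z$ has the form $e_1+e_2L/\ell$ with $e_1,e_2\in\{-1,0,1\}$. Subtracting the two equations shows that $|\omega(u')-\omega(u)|(a-a')$ lies in a fixed set of at most 25 residues.

Given $a$, the residue and the weight difference determine $a'$. Each label therefore conflicts with at most $100q$ others. Greedy selection keeps a fraction at least $1/(100q+1)$ of $\mathcal A$ without conflicts. Multiplying by the $\lfloor N/M\rfloor$ choices of $j$ proves Eq. (3). ∎

### B. Limit: some loss is necessary

Every rigid family has $mM=o(N^2)$, so the exponential factor in Eq. (3) cannot be replaced by a constant.

To see this, take four copies of the species set, one for each corner of a $2\times2$ block. Draw the bonds as directed edges running cyclically through the corners. Directed 4-cycles correspond to fully bonded blocks. By rigidity there are exactly $m(L-1)^2$ of them, and they are edge-disjoint, so they number at most $N^2$.

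The directed removal lemma [14] says that a digraph on $O(N)$ vertices with $o(N^4)$ directed 4-cycles can be freed of them by deleting $o(N^2)$ edges. Each deletion destroys at most one of our cycles, which proves the claim.

## III. Comparison with other designs

**Random and rigid memories.** Equation (1) comes from treating the partner lists of two tiles at a growth site as independent [3]. For $M=N$, two lists of length $m$ then share about $m^2/N$ wrong species. Our lists are just as long, but at a concave corner of a fragment they share only the correct species. Our results leave the estimate for random memories intact.

**Mediating tiles.** The initial design in [2] places structure-specific tiles on half of all sites, so each new memory costs a number of species proportional to its area. In our inverse design, a new memory costs at most $q$ new species, whatever its area.

**Engineered barriers.** Schulman and Winfree [15] designed tile sets in which spontaneous nucleation is strongly suppressed while seeded growth remains fast. The band in Theorem 3 also separates two rates by geometry. It needs no seed, because the concentration pattern determines which barrier is removed.

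**Range of validity.** The results are asymptotic. They give no gain at the $N=2500$ of [1], and our sufficient binding energies are far above experimental values. As in [1], we assume freely programmable bonds and omit depletion and aggregation of clusters. Theorem 2 follows assembly to its first completion. Theorem 3, like Eq. (2), concerns nucleation only, and it uses a different parameter regime.

## IV. Conclusions

Four bonds per molecule are enough for self-assembly to match the capacity exponent of a fully connected Hopfield network. With $N$ species, a mixture can hold $N^{2-o(1)}$ arbitrary bits and retrieve them from corrupted concentration patterns. Neither the square-root capacity nor the overlap-dependent error exponent is forced by short-ranged interactions.

Two questions remain open. One is the smallest $N$ at which rigid families outperform random ones. The other is whether comparable families can be found by a local learning rule.

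## Appendix A: Network and perimeter estimates

**Networks.** The dynamics is reversible with weights $e^{-F}$. Regard a move $e$ between clusters $\sigma,\sigma'$ as an edge of conductance $c(e)=e^{-[F(\sigma)+F(\sigma')]/2}$. The resistance of a path is the sum of $1/c(e)$ along it.

Start at $o$ in a finite set $A$, and stop on leaving $A$. Let $v(\sigma)$ be the probability of reaching $o$ from $\sigma$ before leaving. Let $\mathcal R(\sigma)$ be the effective resistance from $\sigma$ to the complement of $A$.

We use two standard facts [16]. The mean time spent at $\sigma$ is $e^{-F(\sigma)}v(\sigma)\mathcal R(o)$. An effective resistance is at most the resistance of any one path. They have the following consequences.

- **(N1)** The probability of exiting along an edge $e$ from $\sigma$ is $\mathcal R(o)c(e)v(\sigma)$. The probability of using a given set of exits is therefore at most its total conductance times the resistance of any path from $o$ out of $A$.
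- **(N2)** $1-v(\sigma)$ is at most the total conductance of all exits times the resistance of any path from $\sigma$ to $o$. This is (N1) applied to $A\setminus\{o\}$.
- **(N3)** The mean time at $\sigma$ is at most $e^{-F(\sigma)}$ times the resistance of any path out of $A$ from either $o$ or $\sigma$. The second option holds because starting at $\sigma$ can only increase the time spent there.

A cluster of $n\ge1$ tiles has at most $5nN$ moves, and every cluster can be built by additions. For $n=O(N)$, the clusters with at most $n$ tiles and their moves thus number $N^{O(n)}$.

**Perimeter.** For a cluster with $n$ tiles and $b$ bonds, put $P=2n-b$. This counts its maximal bonded horizontal and vertical runs. If its bounding box is $w\times h$, then

$$F=EP-\varepsilon n-\sum\theta_i,\qquad P\ge w+h\ge2\sqrt n. \tag{11}$$

Call the cluster **convex** if $P=w+h$, meaning that every row and column is a single run. Adding a tile with $b'$ bonds changes $P$ by $2-b'$.

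**Corner lemma.** *In a rigid family, let $\sigma$ be a convex fragment of $\alpha$. A tile that attaches to $\sigma$ by more than one bond attaches by exactly two, and gives a convex fragment of $\alpha$ with the same box.*

*Proof.* By convexity, an empty site cannot have two opposite occupied neighbors. If it has two perpendicular ones, the diagonal site between them is occupied, because consecutive rows are overlapping intervals. The new tile thus closes a fully bonded block containing a bond of $\alpha$. Rigidity identifies its species. ∎

## Appendix B: Proof of Theorem 2

Write $\Lambda$ for any factor bounded by $\exp[O(q(\log N+\theta))]$. We may assume $\theta\le\varepsilon$, since otherwise Eq. (5) is trivial. Put $F_0=EP-\varepsilon n$. The **height** $H$ of an edge is the mean of $F_0$ at its ends.

### 1. The exits from the subcritical region

Set $n_*=\ell(\ell-1)$ and $B=(q-1)\varepsilon$. With $p=P-2\ell$ and $i=n-n_*-1$,

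$$F_0-B=pE-i\varepsilon .$$

Any set of more than $n_*$ sites has $w+h\ge2\ell$. Thus $n>n_*$ implies $p\ge0$. If $n=n_*$, then either $F_0\ge B+\varepsilon$, or the cluster is a fully bonded rectangle with sides $\ell$ and $\ell-1$. By rigidity, that rectangle is a block $Q$ of a memory.

Each gate defines an edge $Q+x\to Q+x+y$ of height $B-\varepsilon/2$. Call an edge **low** if $H<B$. Let $A$ consist of all clusters reachable from $\emptyset$ by low edges other than gate edges.

We claim that every cluster in $A$ with $n>n_*$ is of one of three types:

- **(a)** $Q+x$, with $x$ any tile bound to a long side of $Q$;
- **(b)** $p=0$, with a box of sides $\ell+1$ and $\ell-1$;
- **(c)** $p=1$, joined by a low edge to a cluster of type (b).

We check this by induction along a path. A low edge from size $n_*$ to size $n_*+1$ must start at a block $Q$, so it ends in type (a) or (b). From type (a), a one-bond addition is not low, and a two-bond addition is a gate by rigidity.

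Type (b) has $i\le\ell-2$, and type (c) has $i\le\ell-1$. Use primes for the other end of an edge from either type. If $p+p'\ge2$, then

$$H-B\ge E-(\ell-\tfrac12)\varepsilon=0 .$$

So low edges have $p+p'\le1$. If $p=p'=0$ and $n'>n_*$, the boxes are nested and have the same half-perimeter, so they agree.

If $p+p'=1$, lowness requires $i+i'\ge\ell$, and hence $i,i'\ge2$. A low edge from type (c) therefore ends at $p'=0$. Its endpoint shares more than $n_*$ sites with the adjoining cluster of type (b). The box of these shared sites has half-perimeter at least $2\ell$, so it equals the boxes of both clusters. This proves the claim.

It follows that $n\le q$ throughout $A$, and that $A$ contains neither a complete memory nor any gate endpoint $Q+x+y$. Every exit is a gate or has height at least $B$.

### 2. The nucleation probabilities

Build a given $Q$ one row or column at a time, through rectangles $1\times1$, $2\times1$, $2\times2$, and so on. The peaks of $F_0$ occur just after a new row is started. They increase along the path, and the last is $B-\varepsilon/2$.

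Every move changes $F_0$ by at least $\varepsilon$ in magnitude, so all these edges have $H\le B-\varepsilon$. The next edge $Q\to Q+x$ has height $B-(E-\varepsilon)/2\le B-\varepsilon$. In particular, every gate starts in $A$.

Edges meeting $A$ satisfy $e^{-H}\le c(e)\le\Lambda e^{-H}$, and there are at most $\Lambda$ of them. By (N2) with $o=\emptyset$,

$$1-v(Q+x)\le q\,e^{B-\varepsilon}\cdot\Lambda e^{-B+\varepsilon/2}=\Lambda e^{-\varepsilon/2}.$$

The gates of $\alpha$ have total conductance exactly $e^{-B+\varepsilon/2}W_\alpha$, and $W_\alpha\ge1$. All exits that are not gates have total conductance at most $\Lambda e^{-B}$. By (N1), the probabilities of leaving through a gate of $\alpha$ equal $W_\alpha/\sum_\beta W_\beta$, with total error at most $\Lambda e^{-\varepsilon/2}$.

Equation (11) gives $F_0\ge0$ on $A$. By (N3), the mean exit time is at most $\Lambda e^{B-\varepsilon/2}$.

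### 3. Completing a row

Suppose the cluster is a fragment of $\alpha$ consisting of a rectangle with sides at least 2 and an unfinished contiguous row of at least two tiles.

Every tile has at least two bonds. Every removal and every one-bond addition therefore has rate at most $e^{-\varepsilon/2}$. By the corner lemma, all other moves extend the row correctly. At least one such move exists, with rate at least $e^{\varepsilon/2}$.

The row is thus completed by correct additions alone, except with probability $5LN^2e^{-\varepsilon}$. The mean time until completion or failure is at most $L$. In particular, a gate leads to a full window.

### 4. Starting the next row

Let $R$ be a rectangular fragment of $\alpha$ with both sides at least $\ell$, other than the whole memory. Now put $p=P-P(R)$ and $j=n(R)-n$. Measure heights from $F_0(R)$, so that a cluster has energy $pE+j\varepsilon$.

Let $A^0$ consist of the subclusters of $R$ with $p=0$ and $j\le\ell-2$. They are convex and have at least two tiles in every row and column of $R$. Each of their tiles therefore has at least two bonds. Let $A^1$ consist of all clusters with $p=1$ that are one move from $A^0$.

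Call an exit from $A^0\cup A^1$ **good** if it has the form $R+x\to R+x+y$, where $y$ makes two bonds. By rigidity it starts a correct row. Its height is $E-3\varepsilon/2$. We show that all other exits have height at least $E-\varepsilon$.

*Moves from $A^0$.* No move lowers $p$. Two-bond additions stay in $A^0$, and moves with $p'=1$ enter $A^1$. A removal with $p'=0$ exits only if $j'=\ell-1$, at height $E-\varepsilon$. A move with $p'=2$ has height at least $E$.

*Moves from $A^1$ with $p'\ge1$.* The height is at least $E-\varepsilon/2$ unless the move adds a tile to some $R+x$. Such an addition is good or has height $3(E-\varepsilon)/2$.

*Moves from $A^1$ that lower $p$.* These remove a tile with one bond or add a tile with at least three. There are two cases, with $\sigma\in A^0$.

- The cluster is $\sigma+x$, where $x$ has one bond. The only such removal returns $\sigma$. An added tile $y$ must make two bonds to $\sigma$ and one to $x$. The corner lemma, applied first to $y$ and then to $x$, shows that both belong to $R$.
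- The cluster is $\sigma-z$, where $z$ had three bonds. A removal leaves a subcluster of $R$. An added tile must occupy the site of $z$. Since each row and column of $\sigma$ is a run of at least two tiles, it closes a $2\times2$ block. Rigidity forces it to be $z$.

In both cases the result is a subcluster of $R$ with $p'=0$. It lies in $A^0$ unless $j'\ge\ell-1$, and then the height exceeds $E-\varepsilon$.

All clusters considered here differ from $R$ in $O(\ell)$ tiles. They number at most $\Lambda$, and the conductances are within factors $\Lambda$ of $e^{-F(R)-H}$. Since $R$ is not the whole memory, a two-step path leads from $R$ through a good exit, with heights at most $E-3\varepsilon/2$. By (N1) and (N3), the exit is good except with probability $\Lambda e^{-\varepsilon/2}$, and it takes mean time at most $\Lambda e^{E}$.

### 5. Completing the memory

At most $2L$ rounds of steps 3 and 4 complete $\alpha$. By the strong Markov property, the total failure probability is at most $\Lambda e^{-\varepsilon/2}$.

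Since $E\le B-\varepsilon/2$, the mean time until completion or first failure is at most $\Lambda e^{B-\varepsilon/2}$. By Markov's inequality, this time exceeds $e^{q\varepsilon}$ with probability at most $\Lambda e^{-\varepsilon/2}$. Together with step 2, this proves Eq. (5). ∎

## Appendix C: Proof of Theorem 3

**Wrong clusters.** A private species has at most one partner per side. Hence a cluster with at most $K$ tiles that contains an input of $\beta$ is a fragment of $\beta$.

For $\beta\ne\alpha$, such a cluster has at most $\chi_{\rm w}r\min(w,h)\le\chi_{\rm w}rP/2$ high tiles. Equation (11) gives

$$F\ge\gamma EP-\varepsilon n\ge E\big(2\gamma\sqrt n-n/k\big). \tag{12}$$

For a cluster without inputs, chimeric or not, the same bound holds with $\gamma$ replaced by 1.

Call a cluster **marked** if it contains an input of $\alpha$. Put $n_0=\lceil\gamma^2k^2\rceil$. Let $A$ contain the marked clusters with $n<K$ and the unmarked clusters with $n<n_0$. Our stopping time is the exit time from $A$. An exit to a marked cluster is the desired event.

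There are two other kinds of exit.

- An unmarked cluster grows to size $n_0$. Then $F\ge E(\gamma^2k-1/k)$.
- A marked cluster loses its last input and has $n_0\le n<K$. Concavity of $2\sqrt n-n/k$ gives $F\ge kE\min(2\gamma-\gamma^2,\,2\sqrt2-2)$.

In both cases $F\ge0.8\gamma^2kE$. One move changes $F$ by at most $4E$, so each such exit has conductance at most $e^{-(0.8\gamma^2k-2)E}$.

**Right clusters.** From any marked $\sigma\in A$, add tiles of $\alpha$ in the following order, stopping when there are $K$ tiles.

1. Fill the bounding box. A connected shape that is not a rectangle has an empty site in its box with at least two occupied neighbors, so this can be done with $F$ decreasing.
2. Extend the four sides to the grid of spacing $r$ aligned with the band. This raises $F$ by at most $4rE$. The rectangle now contains at least one band block, and each band block is inside it or disjoint from it.
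3. Extend the rectangle to include a neighboring band block, and repeat until it contains the band. Each extension increases $P$ by at most $2r$ and gains at least $\theta\chi_{\rm r}r^2=2rE$ from the pattern. Thus $F$ rises by at most $2rE$ during an extension, and has no net increase.
4. Add further rows. Each costs $E$ and gains at least $k\varepsilon=E$.

This path has at most $K$ moves and stays below $F(\sigma)+6rE$. From $\emptyset$, we can build one band block and then use steps 3 and 4, staying below $2rE$.

**Error and time.** Because $E\ge Ck^2\log N$, the number of clusters and moves involved, multiplied by $K$, is at most $e^E$. By (N1),

$$\eta\le e^{-(0.8\gamma^2k-2r-3)E}\le e^{-\gamma^2kE/2}=T^{-\kappa},$$

where we used $r\ge2$ and $\gamma^2k\ge14r$.

Unmarked clusters in $A$ have $F\ge0$ by Eq. (12). Apply (N3) to them with the path from $\emptyset$, and to each marked cluster with its own path. The mean time at any cluster is at most $Ke^{6rE}$. The mean exit time is therefore at most $e^{(6r+1)E}\le T$. ∎
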